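\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\GEinfty}{$G$-$E_{\infty}$}
\newcommand{\sma}{\wedge}
\newcommand{\iso}{\cong}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rprod}{{\textstyle\prod'}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
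\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}
\newcommand{\term}[1]{\textit{#1}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[The splitting over all closed subgroups]
{The multiplicative tom Dieck splitting over all closed subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P43, 55P91}

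\begin{abstract}
For a compact Lie group $G$, the multiplicative tom Dieck splitting of
Blumberg and Mandell has factors only for subgroups of finite index.
They conjectured that a richer multiplicative structure, with
dimension-shifting transfers, gives a splitting over all closed
subgroups.  We construct such a structure and prove the conjectured
formula.  It is a case of a Kan extension formula that also computes
the pushforward along every map of $N_{\infty}$ operads.  We then show
that when $G$ has positive dimension, no structure satisfying the
splitting at all subgroups can include the examples that suggested the
conjecture, the suspension spectra of free genuine infinite loop
spaces with their standard transfers.
\end{abstract}

\maketitle

\section{Introduction}

For a compact Lie group $G$, the tom Dieck splitting decomposes the
fixed points of a genuine suspension spectrum into one summand for
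each conjugacy class of closed subgroups~\cite[V.11.1]{LMS}:
\[
(\Sigma^{\infty}X)^{G}\simeq
\bigvee_{(K)\leq G}\Sigma^{\infty}(X^{K}\sma S^{\Ad_{WK}})_{hWK}.
\]
The summands are included by transfers.  The adjoint representation
appears because these transfers shift dimension when the Weyl group
$WK$ is infinite.

Blumberg and Mandell~\cite[1.4]{BM} proved a multiplicative analogue.
If $R$ is an $E_{\infty}$ algebra in genuine $G$-spectra and $A$ is the
\GEinfty\ algebra that it freely generates, then the geometric fixed
points of $A$ are a coproduct of $E_{\infty}$ rings
\[
A^{\Phi G}\simeq
\coprod_{\substack{(K)\leq G\\ [G:K]<\infty}}R^{\Phi K}\otimes_{WK}EWK.
\]
Only subgroups of finite index contribute, because the operations of an
operad have finitely many inputs.  For connected $G$ there is a single
factor.  They conjectured~\cite[5.1]{BM} that, for augmented or
non-unital algebras, some richer structure $\Xi$ has
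dimension-shifting multiplicative transfers that supply the missing
factors; they return to the need for such a structure
in~\cite[\S1]{BM-fracture}.  The main result of this paper proves the
conjecture.

To state it, write $\Sp^{G}$ for the $\infty$-category of genuine
$G$-spectra.  All functors in this introduction are derived, and
subgroups are always closed.  We identify an augmented algebra with its
augmentation ideal, a non-unital algebra.  Non-unital $E_{\infty}$
rings form a pointed $\infty$-category $\CAlg^{\mathrm{nu}}$.  As
in~\cite{BM}, $\hot$ denotes its tensor with based spaces, and
$(-)\otimes_{W}EW$ denotes homotopy orbits formed in rings.  For
$K\leq H$, let $W_{H}K=N_{H}K/K$.

\begin{thm}\label{main:split}
Let $G$ be a compact Lie group.  There is a monad $\Xi$ on $\Sp^{G}$,
preserving sifted colimits, with the following properties.
\begin{enumerate}
\item It receives a map from the monad for non-unital \GEinfty\
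algebras.  This map is an equivalence when $G$ is finite.
\item For all $K\leq H\leq G$, a $\Xi$-algebra $A$ has a natural
transfer in $\CAlg^{\mathrm{nu}}$,
\[
\tau_{K}^{H}\colon
(A^{\Phi K}\hot S^{\Ad_{W_{H}K}})\otimes_{W_{H}K}EW_{H}K
\longrightarrow A^{\Phi H}.
\]
When $[H:K]$ is finite, this is the transfer of the underlying
\GEinfty\ algebra.
\item The forgetful functor from $\Xi$-algebras to non-unital
$E_{\infty}$ algebras in $\Sp^{G}$ has a left adjoint $j_{*}$.  For
every such algebra $R$ and every $H\leq G$, the transfers induce an
equivalence
\[
\coprod_{(K)\leq H}
(R^{\Phi K}\hot S^{\Ad_{W_{H}K}})\otimes_{W_{H}K}EW_{H}K
\longrightarrow (j_{*}R)^{\Phi H},
\]
where $K$ runs through the $H$-conjugacy classes of all closed
subgroups of $H$.
\end{enumerate}
\end{thm}

The case $H=G$ is the conjectured formula.  We record two
consequences.  The first is the multiplicative Wirthm\"uller formula
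proposed in~\cite[\S5]{BM}; for the \GEinfty\ norm of a positive
dimensional group, the corresponding geometric fixed points are just
the sphere spectrum~\cite[\S2]{BHM}.  In the second,
$Q_{G}X=\Omega^{\infty}\Sigma^{\infty}X$ is the free genuine infinite
loop $G$-space.

\begin{cor}\label{main:cor}
Let $G$ be a compact Lie group.
\begin{enumerate}
\item If $N_{e}^{G}$ is left adjoint to the forgetful functor from
$\Xi$-algebras to $\CAlg^{\mathrm{nu}}$, then
$(N_{e}^{G}B)^{\Phi G}\simeq B\hot S^{\Ad_{G}}$.
\item If $X$ is a $G$-connected based $G$-space and $H\leq G$, then
$(\bS\vee\Xi\Sigma^{\infty}X)^{\Phi H}$ and
$(\Sigma^{\infty}_{+}Q_{G}X)^{\Phi H}$ are equivalent augmented
$E_{\infty}$ rings.
\end{enumerate}
\end{cor}

The transfers are coherently transitive, and this leads to a formula
for more general pushforwards.  For an $N_{\infty}$ operad $\cN$, let
$\cO_{\cN}$ be the subcategory of the topological orbit category
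consisting of the maps whose fibers are admissible finite sets.  Let
$\cT$ be the based category with the same objects, in which
$\cT(O',O)$ is the Thom space of the vector bundle over
$\Map_{G}(O',O)$ whose fiber at $p$ is the Lie algebra of the group of
automorphisms of $O'$ over $O$.  Its composition is given in
Section~\ref{sec:tools}.

\begin{thm}\label{main:kan}
Let $G$ be a compact Lie group and $\cN$ an $N_{\infty}$ $G$-operad.
\begin{enumerate}
\item The geometric fixed points of an $\cN$-algebra $R$ extend
naturally to a functor $\Phi R\colon\cO_{\cN}\to\CAlg$.  For any map
$j\colon\cN\to\cN'$ of $N_{\infty}$ operads, $\Phi(j_{*}R)$ is the left
Kan extension of $\Phi R$ along $\cO_{\cN}\to\cO_{\cN'}$.
\item The geometric fixed points of a $\Xi$-algebra extend naturally to
a based functor $\cT\to\CAlg^{\mathrm{nu}}$.  For the $\Xi$-algebra
freely generated by a non-unital $\cN$-algebra $R$, this functor is the
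based left Kan extension of $\Phi R$ along $(\cO_{\cN})_{+}\to\cT$.
\end{enumerate}
\end{thm}

When $\cN$ is a non-equivariant $E_{\infty}$ operad, $\cO_{\cN}$ is a
groupoid and (i) gives the splittings of~\cite[1.2--1.4]{BM}.  For
finite groups, the diagram $\Phi R$ goes back to Wimmer~\cite{Wimmer};
Balderrama, Davies, and Linskens~\cite{BDL} construct it for arbitrary
systems of norms.  Our proof follows~\cite{BM} in reducing to free
algebras.  The main new ingredient is the construction of $\Xi$.

The conjecture was suggested by the algebras
$\Sigma^{\infty}_{+}Q_{G}X$.  The additive transfers of
$\Sigma^{\infty}X$ give these multiplicative transfers, which we call
\term{standard}.  In view of Corollary~\ref{main:cor}(ii), one would
expect them to be the transfers of a $\Xi$-algebra structure.  This is
false for every possible choice of $\Xi$.

\begin{thm}\label{main:nogo}
Let $G$ be a compact Lie group of positive dimension and $T\leq G$ a
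circle.  Let $\cX$ be an $\infty$-category with a right adjoint functor
to non-unital $E_{\infty}$ algebras in $\Sp^{G}$.  Suppose given
transfers $\tau_{K}^{T}$, natural transformations of functors on $\cX$,
for which the splitting of Theorem~\ref{main:split}\textup{(iii)} holds
at $H=T$.  Then $\Sigma^{\infty}_{+}Q_{G}(G_{+}\sma S^{2})$, with its
standard transfers, does not underlie an object of $\cX$.
\end{thm}

For $G=T$, the only splitting assumed here is the conjectured one.

The operations of $\Xi$ are indexed by finite unions of orbits of any
dimension.  They obey the usual double coset formula on restriction to
subgroups of finite index, but an operation indexed by an orbit of
positive dimension restricts to zero on subgroups of infinite index.
Proposition~\ref{prop:forced} shows that, for restriction to finite
subgroups, vanishing of this kind is forced.  We construct $\Xi$ only
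in the augmented setting, and we make no claim about the Thom spectra
discussed in~\cite[\S5]{BM}.

\section{Background on fixed point diagrams and monads}\label{sec:back}

We begin with a model of $\Sp^{G}$ in which the fixed points for
different subgroups can be prescribed separately.  It is a stable form
of Elmendorf's theorem~\cite{Elmendorf}, and we claim no originality
for it.  Operadic monads on fixed point diagrams of spaces are studied
in~\cite{KMZ}.

Spaces are compactly generated and weak Hausdorff, and we tacitly
replace essentially small categories by small ones.  A
\term{multi-orbit} is a finite disjoint union of $G$-orbits, and maps
of multi-orbits are $G$-maps.  A map is \term{finite} if its fibers are
finite.  Thus a map of orbits is finite exactly when its source and
target have the same dimension.  Fix an invariant inner product on the
Lie algebra $\fg$.  It gives the orbits metrics for which all maps of
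orbits are Riemannian submersions.

For multi-orbits $M$ and $N$, the compact manifold $\Map_{G}(M,N)$ is a
finite union of $\Aut(M)$-orbits~\cite[II.5.7]{Bredon}.  The spaces
that we attach below to a map $p\colon M\to N$ therefore form fiber
bundles as $p$ varies.  Since these orbits admit local sections,
continuity in $p$ follows from the continuity of the actions of
automorphism groups.  We use this without further comment.

A \term{bundle} is a finite dimensional $G$-vector bundle with an
invariant inner product.  For a bundle $V$ over a multi-orbit $M$, let
$\Gamma V$ be its space of equivariant sections, with the $L^{2}$ inner
product.  Let $\cJ_{M}$ be the based category of bundles over $M$ in
which $\cJ_{M}(V,W)$ is the Thom space of pairs $(\phi,w)$, with
$\phi\colon V\to W$ an equivariant isometric embedding and $w\in\Gamma
W$ everywhere orthogonal to its image.  Composition is
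$(\psi,w')(\phi,w)=(\psi\phi,w'+\psi w)$.  Then $\Gamma$ is a functor
from $\cJ_{M}$ to the indexing category $\cJ$ of non-equivariant
orthogonal spectra.

\begin{defn}
Let $\cD$ be the based category of pairs $(O,V)$, with $V$ a bundle
over an orbit $O$.  The morphisms $(O,V)\to(O',W)$ form the Thom space
of triples $(f,\phi,w)$, with $f\colon O'\to O$ and
$(\phi,w)\in\cJ_{O'}(f^{*}V,W)$.  A \term{$\cD$-space} is a continuous
based functor $X$ from $\cD$ to based spaces.  We write $\Phi^{O}X$ for
the orthogonal spectrum obtained from the $\cJ_{O}$-space $X(O,-)$ by
left Kan extension along $\Gamma$.
\end{defn}

Thus $X$ consists of $\cJ_{O}$-spaces and compatible restriction maps
$f^{*}\colon X(O,V)\to X(O',f^{*}V)$.  The group $\Aut(O)$ acts on
$\Phi^{O}X$, continuously because the family of bundles $a^{*}V$ is
locally trivial in $a$.  For a multi-orbit $M$ with orbits $M_{i}$, put
\[
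X(M,V)=\bigwedge_{i}X(M_{i},V|M_{i}).
\]
A surjection $f\colon M'\to M$ has a restriction map $f^{*}\colon
X(M,V)\to X(M',f^{*}V)$, which restricts the $i$th coordinate to each
of the orbits over $M_{i}$.

An orthogonal $G$-spectrum $Y$ gives a $\cD$-space $\Fix Y$, whose
value at $(O,V)$ is the space of equivariant sections of $o\mapsto
Y(V_{o})$, that is, $Y(V_{o})^{G_{o}}$.  For a bundle $V$ over a
$G$-space $B$, let $B^{-V}$ be the Thom spectrum whose $W$th space is
the Thom space of points $b\in B$ and elements of $\cJ(V_{b},W)$.
Taking fixed points shows that
\begin{equation}\label{eq:thom}
\Fix(B^{-V})(O,W)=\text{the Thom space of }
\{b\colon O\to B,\ (\phi,w)\in\cJ_{O}(b^{*}V,W)\}.
\end{equation}
In particular, $\Fix(O^{-V})$ is represented by $(O,V)$.  The spectrum
$O^{-V}$ itself represents $Y\mapsto\Fix Y(O,V)$.

In a category of based diagram spaces, a cell object is one built from
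representable functors smashed with $(D^{n},S^{n-1})_{+}$.  For
orthogonal $G$-spectra we use the $O^{-V}$ in place of the
representables.  We call an object \term{cellular} if it is homotopy
equivalent to a cell object.  Cellular objects are closed under wedges,
pushouts and sequential colimits along Hurewicz cofibrations, and
realizations of proper simplicial objects.  Left Kan extensions and
external smash products preserve them.

\begin{defn}
A $\cD$-space $X$ is \term{tame} if each $\cJ_{O}$-space $X(O,-)$ is
cellular.  A map of tame $\cD$-spaces is a \term{weak equivalence} if
each $\Phi^{O}$ takes it to a stable equivalence.
\end{defn}

Tameness places no condition on the restriction maps, which will allow
us to set some of them equal to zero.

\begin{prop}\label{prop:model}
The functor $\Fix$, applied to cellular orthogonal $G$-spectra, induces
an equivalence from $\Sp^{G}$ to the localization of the tame
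$\cD$-spaces at the weak equivalences.  It identifies $\Phi^{G/K}$ with
the derived geometric $K$-fixed points.
\end{prop}

\begin{proof}
The $\cD$-space represented by $(O,V)$ is tame: triangulating
$\Map_{G}(O',O)$ and trivializing the family $f^{*}V$ over each simplex
gives its restriction to $\cJ_{O'}$ a cell structure.  Hence cell
$\cD$-spaces are tame.  The small object argument gives a functorial
objectwise weak equivalence $X^{c}\to X$ from a cell $\cD$-space.  For
tame $X$, each $X^{c}(O,-)\to X(O,-)$ is a homotopy equivalence by the
Whitehead theorem, so $X^{c}\to X$ is a weak equivalence.  Tame and
cell $\cD$-spaces therefore have the same localization.

Fixed points preserve wedges, and pushouts and sequential colimits
along closed inclusions.  By~\eqref{eq:thom}, $\Fix$ and its left
adjoint $L$ thus restrict to inverse equivalences on cell objects.  For
any $Y$, the map $L((\Fix Y)^{c})\to Y$ is then a level equivalence.
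So localizing the cell, or the cellular, spectra at the stable
equivalences gives $\Sp^{G}$.

It remains to compare the weak equivalences.  Up to rescaling inner
products by the volume of $G/K$, the definition of $\Phi^{G/K}\Fix Y$
is that of the point-set geometric fixed points~\cite[\S V.4]{MM}.  As
a $K$-spectrum, $O^{-V}$ is built from cells on spectra
$(K/K')^{-V'}$.  When $K'=K$, the point-set and derived geometric fixed
points agree by~\cite[V.4.17]{MM}, and otherwise both vanish.  They
therefore agree for all cellular $Y$.  Finally, derived geometric fixed
points detect stable equivalences~\cite[XVI.6.4]{May}.
\end{proof}

Let $\cO^{\simeq}$ be the topological groupoid of orbits.  The functors
$\Phi^{O}$ assemble to a conservative, colimit preserving functor
$\Phi\colon\Sp^{G}\to\Fun(\cO^{\simeq},\Sp)$.

To pass from point-set monads to $\infty$-categories, we use the
following known facts.  Parts (i) and (iii) are
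\cite[4.7.3.5, 4.7.3.16]{HA}.  Part (ii) is \cite[4.37]{Heine}; see also
\cite[1.1--1.2]{Haugseng}.

\begin{prop}\label{prop:monadic}
Let $u\colon\cB\to\cC$ be a right adjoint functor of
$\infty$-categories, and let $\hat u\colon\hat\cB\to\cC$ be the
forgetful functor from the algebras over its monad.
\begin{enumerate}
\item The comparison $\cB\to\hat\cB$ preserves free objects.  It is an
equivalence if $\cB$ has geometric realizations and $u$ is conservative
and preserves them.
\item A commutative square from $u$ to a monadic right adjoint
$\cB'\to\cC'$ factors essentially uniquely through $\hat u$.
\item If moreover $\cC\to\cC'$ is an equivalence and $\cB\to\cB'$
preserves free objects, then $\hat\cB\to\cB'$ is an equivalence.
\end{enumerate}
\end{prop}

\section{Construction of the structure $\Xi$}\label{sec:cons}

An operation of $\Xi$ will have as its arity a map $p\colon M\to O$
from a multi-orbit to an orbit.  We attach three things to a map of
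multi-orbits: a pushforward of bundles, a vector space that records the
dimension shift, and a space of operations.

Let $p\colon M\to N$ be a map of multi-orbits and $V$ a bundle over
$M$.  For $n\in N$, write $M_{n}$ for the fiber and $G_{n}^{\circ}$ for
the identity component of the stabilizer.  Define $(p_{*}V)_{n}$ to be
the space of sections of $V$ over $M_{n}$ that are
$G_{n}^{\circ}$-equivariant on each component of positive dimension.
No condition is imposed at isolated points.  Since $G_{n}^{\circ}$ is
transitive on each component of $M_{n}$, this space is finite
dimensional.  With the $L^{2}$ inner product, we get a bundle $p_{*}V$
over $N$.

Given $p\colon M\to O$ and a map of orbits $f\colon O'\to O$, call the
pair $(p,f)$ \term{good} if $p$ or $f$ is finite.  The pullback
$M\times_{O}O'$ is then a finite cover of $O'$ or of $M$, and so is a
multi-orbit.  We write $p'$ and $f'$ for its projections to $O'$ and
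$M$.

\begin{lem}\label{lem:push}
Regarding sections as functions gives isometries
\[
p_{*}q_{*}V\iso(pq)_{*}V,\qquad \Gamma p_{*}V\iso\Gamma V,\qquad
f^{*}p_{*}V\iso p'_{*}f'^{*}V,
\]
the last for good pairs $(p,f)$.  They make $p_{*}$ a functor
$\cJ_{M}\to\cJ_{N}$, are natural for these categories, and are
compatible with one another and with composition.
\end{lem}

\begin{proof}
For the first, we may assume that $q\colon M'\to M$ and $p\colon M\to
N$ are maps of orbits.  If both are finite, each side consists of all
sections over $M'_{n}$.  Otherwise each side consists of the
$G_{n}^{\circ}$-equivariant sections.  Indeed, if $p$ is finite, then
$G_{m}^{\circ}=G_{n}^{\circ}$ for $m\in M_{n}$.  If $p$ is not finite,
then $p_{*}$ imposes $G_{n}^{\circ}$-equivariance, which implies any
condition imposed by $q_{*}$.  The second holds because an equivariant
section of $V$ is $G_{n}$-equivariant on each fiber.  These two are
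isometries by Fubini's theorem for Riemannian submersions.

For the third, $f'$ maps each fiber of $p'$ isometrically onto a fiber
of $p$.  Either the fibers are finite and there is no equivariance
condition, or $f$ is finite and the two stabilizers have the same
identity component.  We define $p_{*}(\phi,w)=(p_{*}\phi,w)$ using the
second isometry.  The remaining claims hold because none of the
identifications changes the values of a section.
\end{proof}

Next, let $\fg_{m}$ be the Lie algebra of the stabilizer of $m$, and
put
\[
\nu_{p}=\{\text{$G$-maps }v\colon M\to\fg \mid
v(m)\in\fg_{p(m)}\cap\fg_{m}^{\perp}\text{ for all }m\}.
\]
This is zero for finite $p$.  Let $\Aut(p)$ be the compact Lie group of
automorphisms of $M$ over $N$.  For the projection $p\colon G/K\to
G/H$, evaluation at the identity coset gives
\begin{equation}\label{eq:weyl}
\Aut(p)\iso W_{H}K,\qquad
\nu_{p}\iso(\mathfrak{h}/\mathfrak{k})^{K}=\Ad_{W_{H}K}.
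\end{equation}
For composable maps and for good pairs, we have linear maps
\begin{equation}\label{eq:nu}
\nu_{p}\oplus\nu_{q}\to\nu_{pq},\quad(v,v')\mapsto vq+v',
\qquad\text{and}\qquad
\nu_{p}\to\nu_{p'},\quad v\mapsto vf'.
\end{equation}
The first is associative and commutes with the second.  The second is
injective.  The first is injective when $q$ is surjective, since $vq$
and $v'$ are pointwise orthogonal.  In these cases the maps extend to
one-point compactifications.  This is one place where we need to work
without units.

Finally, let $U$ be a complete $G$-universe.  We regard it as a trivial
bundle over each multi-orbit and extend $p_{*}$ to it by taking unions
over finite dimensional subbundles.  For $p\colon M\to O$, let $\cL(p)$
be the space of equivariant isometric embeddings $p_{*}U\to U$ over
$O$.

\begin{lem}\label{lem:free}
The space $\cL(p)$ is $\Aut(p)$-equivariantly homotopy equivalent to a
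contractible free $\Aut(p)$-CW complex.
\end{lem}

\begin{proof}
Choose $o\in O$ and put $H=G_{o}$ and $C=(p_{*}U)_{o}$.  Then $\cL(p)$
is the space $I(C)$ of $H$-equivariant isometric embeddings $C\to U$.
Such spaces are non-empty and contractible~\cite[II.1.5]{LMS}.

Any two $\Aut(p)$-maps $g_{1},g_{2}$ into $I(C)$ are equivariantly
homotopic.  To see this, choose $H$-isometries $e_{1},e_{2}\colon U\to
U$ with orthogonal images.  Paths from the $e_{i}$ to the identity give
$g_{i}\simeq e_{i}g_{i}$, and $\cos(t)e_{1}g_{1}+\sin(t)e_{2}g_{2}$
joins $e_{1}g_{1}$ to $e_{2}g_{2}$.  The same holds for $I(C')$ for any
invariant subspace $C'\subset C$.

Choose an equivariant embedding $s\colon M\to U'$ in a finite
dimensional subrepresentation of $U$, and let $C'=(p_{*}U')_{o}$.  The
restriction of $s$ to $M_{o}$ is an element of $C'$ with trivial
stabilizer in $\Aut(p)$.  Hence $I(C')$ is an increasing union of
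closed manifolds with free smooth actions, and so has the homotopy type
of a contractible free complex.  Restriction gives an equivariant map
$I(C)\to I(C')$, and obstruction theory gives one in the other
direction.  By the previous paragraph they are inverse homotopy
equivalences.
\end{proof}

We treat $\Xi$ and the $N_{\infty}$ operads together.  For the
definition of the latter for compact Lie groups, see~\cite[\S2]{BM}.

\begin{defn}
A \term{structure} $\cP$ is one of the following assignments of a space
$\cP(p)$ to each map $p\colon M\to O$ from a multi-orbit to an orbit.
\begin{itemize}
\item The structure $\Xi$ has $\Xi(p)=\cL(p)$ if $M$ is non-empty and
$\Xi(p)=\emptyset$ otherwise.
\item For an $N_{\infty}$ operad $\cN$ and a finite map $p$ of degree
$n\geq0$, $\cN(p)$ is the space of equivariant sections of
$o\mapsto\cN(n)\times_{\Sigma_{n}}\mathrm{Bij}(\{1,\dotsc,n\},M_{o})$.
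For other $p$ it is empty.
\item The non-unital version $\bar\cN$ agrees with $\cN$, except that
it is empty for $M=\emptyset$.
\end{itemize}
For a map $q$ to a multi-orbit, $\cP(q)$ is the product over the orbits
of the target.
\end{defn}

Each structure has identity elements, associative compositions
$\cP(p)\times\cP(q)\to\cP(pq)$, and compatible pullback maps
$\cP(p)\to\cP(p')$ for good pairs.  For $\Xi$ these come from
Lemma~\ref{lem:push}, the composite $\xi\eta$ being $\xi\circ
p_{*}\eta$.  The space $\cN(p)$ is the fixed point space of a graph
subgroup in $\cN(n)$.  It is non-empty exactly when the restriction of
$p$ to each orbit lies in $\cO_{\cN}$, and it then satisfies the
conclusion of Lemma~\ref{lem:free}.

For finite $p$, the space $\cL(p)$ is the one given by the linear
isometries operad $\cL$ of $U$.  We take $\cL$ as our \GEinfty\ operad
and $\cE=\cL^{G}$ as our $E_{\infty}$ operad, so that we have maps of
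structures
\[
\bar\cE\longrightarrow\bar\cL\longrightarrow\Xi.
\]
Replacing $\cN$ with the equivalent operad $\cN\times\cL$, we likewise
get $\bar\cN\to\Xi$ for any $\cN$.

\begin{cons}\label{cons:monad}
Let $\cP$ be a structure and $X$ a $\cD$-space.  A point of $\bP
X(O,W)$ is represented by a tuple $(p,\xi,v,\alpha,x)$, where $p\colon
M\to O$ is a map from a multi-orbit, $V$ is a bundle over $M$, and
\[
\xi\sma v\sma\alpha\sma x\in
\cP(p)_{+}\sma S^{\nu_{p}}\sma\cJ_{O}(p_{*}V,W)\sma X(M,V).
\]
We identify tuples that correspond under an isomorphism of
multi-orbits over $O$, and for $\beta$ in $\cJ_{M}$ we identify
$(p,\xi,v,\alpha\circ p_{*}\beta,x)$ with $(p,\xi,v,\alpha,\beta x)$.
In other words, if $p_{\otimes}X$ is the left Kan extension of $X(M,-)$
along $p_{*}\colon\cJ_{M}\to\cJ_{O}$, then
\begin{equation}\label{eq:wedge}
\bP X(O,-)=\bigvee_{[p\colon M\to O]}
\cP(p)_{+}\sma_{\Aut(p)}(S^{\nu_{p}}\sma p_{\otimes}X),
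\end{equation}
with the wedge over isomorphism classes.  For $f\colon O'\to O$, define
\begin{equation}\label{eq:res}
f^{*}(p,\xi,v,\alpha,x)=
\begin{cases}
(p',f^{*}\xi,vf',f^{*}\alpha,f'^{*}x)&\text{if $(p,f)$ is good,}\\
*&\text{otherwise.}
\end{cases}
\end{equation}

The unit $X\to\bP X$ is $x\mapsto(\id,\id,0,\id,x)$.  Taking disjoint
unions, a point of $\bP X(M,V)$ is represented by a tuple
$(q,\eta,v',\beta,x)$ with $q\colon M'\to M$.  The product $\bP\bP
X\to\bP X$ is
\begin{equation}\label{eq:mult}
\bigl(p,\xi,v,\alpha,(q,\eta,v',\beta,x)\bigr)\longmapsto
(pq,\ \xi\eta,\ vq+v',\ \alpha\circ p_{*}\beta,\ x).
\end{equation}
\end{cons}

\begin{prop}
These formulas define a monad $\bP$ on $\cD$-spaces, natural in maps of
structures.
\end{prop}

\begin{proof}
Formulas~\eqref{eq:res} and~\eqref{eq:mult} respect the identifications
by the naturality in Lemma~\ref{lem:push}.  They are continuous at the
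base point of $S^{\nu_{p}}$ because the maps~\eqref{eq:nu} are
injective: for $\Xi$ the map $q$ is surjective, and for operads all the
$\nu$ are zero.  The product is associative and unital because the
compositions in each coordinate are.

We check that $(fg)^{*}=g^{*}f^{*}$.  If $p$ is finite, all pairs that
occur are good, and both sides are given by the iterated pullback.
Suppose that $p$ is not finite.  If $f$ and $g$ are both finite, we
again have the iterated pullback.  If not, then $fg$ is not finite and
$(fg)^{*}$ gives the base point.  So does $g^{*}f^{*}$: either $f$ is
not finite, or $f$ is finite and then neither $p'$ nor $g$ is.  Thus
$\bP X$ is a $\cD$-space.

The unit commutes with $f^{*}$ since identity maps are finite.  For the
product, there are three cases.  If $f$ is finite, so is $f'$.  In this
case, and also when $p$ and $q$ are both finite, every pair that occurs
is good, and the claim is the compatibility of composition with
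pullback.  Next, if neither $f$ nor $p$ is finite, then $pq$ is not
finite, and both composites give the base point.  Finally, suppose that
$p$ is finite but $f$ and $q$ are not.  Then $pq$ is not finite, so
multiplying and then restricting gives the base point.  Choose an orbit
$M_{i}\subset M$ over which $q$ is not finite, and an orbit of
$M\times_{O}O'$ over $M_{i}$.  The latter has dimension $\dim O'>\dim
O=\dim M_{i}$.  The corresponding smash factor of
$f'^{*}(q,\eta,v',\beta,x)$ is therefore the base point, and
restricting first also gives the base point.
\end{proof}

\section{Tools for geometric fixed points of free $\Xi$-algebras}
\label{sec:tools}

We now study the homotopy theory of the monads $\bP$.  The definition
of $p_{*}$ was chosen to give the following formula, which for operads
is essentially~\cite[3.1]{BM}.

\begin{prop}\label{prop:geo}
For every structure $\cP$ there is a natural isomorphism
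\begin{equation}\label{eq:geo}
\Phi^{O}\bP X\iso\bigvee_{[p\colon M\to O]}\cP(p)_{+}\sma_{\Aut(p)}
\Bigl(S^{\nu_{p}}\sma\bigwedge_{i}\Phi^{M_{i}}X\Bigr),
\end{equation}
where the $M_{i}$ are the orbits of $M$.  The monad $\bP$ preserves
tame $\cD$-spaces and weak equivalences between them.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:push}, $\Gamma p_{*}V\iso\bigoplus_{i}\Gamma(V|M_{i})$
as functors on $\cJ_{M}$.  The smash product of orthogonal spectra is
left Kan extension along direct sum, so the left Kan extension of
$p_{\otimes}X$ along $\Gamma$ is $\bigwedge_{i}\Phi^{M_{i}}X$.
Applying this to~\eqref{eq:wedge} gives~\eqref{eq:geo}.

If $X$ is tame, then $Y=S^{\nu_{p}}\sma p_{\otimes}X$ is cellular.  By
Lemma~\ref{lem:free}, we may replace each non-empty $\cP(p)$ by a
contractible free $\Aut(p)$-CW complex.  Its skeleta then build the
summand of~\eqref{eq:wedge} by attaching copies of
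$(D^{n},S^{n-1})_{+}\sma Y$.  Hence $\bP X$ is tame.  Likewise, each
summand of~\eqref{eq:geo} is the homotopy orbit spectrum of a derived
smash product, and so preserves weak equivalences.
\end{proof}

The free-forgetful adjunction for tame $\bP$-algebras therefore passes
to localizations.  By Proposition~\ref{prop:model}, it gives a monad on
$\Sp^{G}$.  We write $\Alg_{\cP}$ for the $\infty$-category of algebras
over this monad.  For $\cP=\Xi$ this defines the monad in
Theorem~\ref{main:split}.  For operads we recover the usual theory.

\begin{prop}\label{prop:compare}
For $\cP=\cN$ or $\bar\cN$, the $\infty$-category $\Alg_{\cP}$ is
equivalent over $\Sp^{G}$, naturally in the operad, to the localization
of the category of $\cP$-algebras in orthogonal $G$-spectra at the
stable equivalences.
\end{prop}

\begin{proof}
Let $\bN$ be the operadic monad on orthogonal $G$-spectra.  A point $x$
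of $\Fix Y(M,V)$ is represented by an equivariant family $x_{m}\in
Y(V_{m})$.  Sending $(p,\xi,0,\alpha,x)$ to the section
$o\mapsto\alpha_{o}[\xi_{o};\bigwedge_{m\in M_{o}}x_{m}]$ defines a map
\begin{equation}\label{eq:compare}
\bP\Fix Y\longrightarrow\Fix\bN Y
\end{equation}
compatible with the units and products.  We claim that for cellular
$Y$, it is a homotopy equivalence and $\bN Y$ is cellular.

First let $Y=B^{-V}$, with $B$ of the homotopy type of a $G$-CW
complex.  Then $\bN Y=(B')^{-V'}$, where
$B'=\coprod_{n}\cN(n)\times_{\Sigma_{n}}B^{n}$ (with $n>0$ for
$\bar\cN$) and $V'$ is induced by the bundles $V^{n}$.  This is
cellular.  Since $\Sigma_{n}$ acts freely on $\cN(n)$, a $G$-map $O\to
B'$ is the same as an isomorphism class of triples consisting of a
finite map $p\colon M\to O$, a point of $\cP(p)$, and a $G$-map
$b\colon M\to B$.  It pulls $V'$ back to $p_{*}b^{*}V$.
By~\eqref{eq:thom} and the Yoneda lemma, $(p_{\otimes}\Fix Y)(W)$ is
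the Thom space of maps $b$ and elements of $\cJ_{O}(p_{*}b^{*}V,W)$.
So~\eqref{eq:compare} is an isomorphism in this case.

For a cell spectrum $Y$, take the cotriple resolution for the functor
that sends $Y$ to the family of unbased spaces $\Fix Y(O,V)$.  Its
terms are spectra $B^{-V}$ as above, and its degeneracies are induced
by $G$-cofibrations of the spaces $B$.  Its realization is cellular,
and the map to $Y$ is an equivalence on each $\Fix(-)(O,V)$, hence a
homotopy equivalence.  The functors $\bP$, $\bN$, and $\Fix$ preserve
homotopies and geometric realizations, so the claim follows.

By the claim and Proposition~\ref{prop:geo}, $\bN$ preserves cellular
spectra and stable equivalences between them.  Let $\cB$ be the
localization of the category of $\bN$-algebras with cellular underlying
spectrum.  It maps to $\Alg_{\cP}$ by $\Fix$, and to the localization
of all $\bN$-algebras by inclusion.  Both targets are monadic over
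$\Sp^{G}$, the second because equivalences and geometric realizations
of operadic algebras are created in spectra.  Both functors preserve
free objects, the first by the claim and the second because $\bN Y$ is
the derived free algebra for cofibrant $Y$.
Proposition~\ref{prop:monadic} identifies both targets with $\hat\cB$.
\end{proof}

When $\cN(0)$ is a point, as it is for $\cE$ and $\cL$, the functor
$I\mapsto\bS\vee I$ from non-unital to augmented algebras preserves
free objects.  It is an equivalence by Proposition~\ref{prop:monadic},
applied to the augmentation ideal functor.  This justifies the
identification made in the introduction.

We turn to the structure on geometric fixed points.  Let $\cT(O',O)$ be
the Thom space of pairs $(p\colon O'\to O,\ v\in\nu_{p})$, with
composition
\[
(p,v)\circ(q,v')=(pq,\ vq+v').
\]
As an $\Aut(O')$-space,
\begin{equation}\label{eq:T}
\cT(O',O)\iso\bigvee_{[p\colon O'\to O]}
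\Aut(O')_{+}\sma_{\Aut(p)}S^{\nu_{p}}.
\end{equation}
Let $\cT^{0}$ be $\cT$ with a zero object adjoined.  A \term{based
functor} on $\cT$ is a functor of $\infty$-categories on $\cT^{0}$ that
preserves the zero object.  Let $\Diag_{\Xi}$ be the $\infty$-category
of based functors $\cT\to\CAlg^{\mathrm{nu}}$, and put
\[
\Diag_{\cN}=\Fun(\cO_{\cN},\CAlg),\qquad
\Diag_{\bar\cN}=\Fun(\cO_{\cN},\CAlg^{\mathrm{nu}}).
\]
The last is also the $\infty$-category of based functors on the
subcategory $(\cO_{\cN})_{+}\subset\cT$.  In each case the forgetful
functor to $\Fun(\cO^{\simeq},\Sp)$ is a conservative right adjoint
that preserves sifted colimits, and so is monadic.

\begin{prop}\label{prop:diag}
The functor $\Phi$ lifts to a functor
$\Phi\colon\Alg_{\cP}\to\Diag_{\cP}$, naturally in maps of structures.
It takes the free algebra on $X$ to the free object on $\Phi X$.
\end{prop}

\begin{proof}
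We begin with $\cP=\Xi$.  For $n\geq1$, let
$\cQ(O_{1},\dotsc,O_{n};O)$ be the Thom space of triples
\[
p\colon O_{1}\amalg\dotsb\amalg O_{n}\to O,\qquad
\xi\in\cL(p),\qquad v\in\nu_{p}.
\]
The first three coordinates of~\eqref{eq:mult} make $\cQ$ a colored
operad in based spaces.  By~\eqref{eq:geo} and the compatibilities in
Lemma~\ref{lem:push}, the spectra $\Phi^{O}A$ of a $\bP$-algebra $A$
form a $\cQ$-algebra.  Adjoin a color $0$, let each space of operations
involving $0$ be a point, and extend the algebra by the trivial
spectrum.  Forgetting base points, we have maps of colored operads
\[
\cQ(O_{1},\dotsc,O_{n};O)\longrightarrow
\bigwedge_{i}\cT^{0}(O_{i},O)\longleftarrow
\prod_{i}\cT^{0}(O_{i},O).
\]
The first forgets $\xi$ and is a weak equivalence, since $\cL(p)$ is
contractible.  Algebras in $\Sp$ over the operad on the right are the
same as functors $\cT^{0}\to\CAlg^{\mathrm{nu}}$
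\cite[2.4.3.18]{HA}.  For tame $A$ the spectra $\Phi^{O}A$ are
cellular, so their smash products are derived.  Passing to operadic
nerves thus gives a functor from tame $\bP$-algebras to $\Diag_{\Xi}$
that lifts $\Phi$ and inverts weak equivalences.  It extends to
$\Alg_{\Xi}$ by Proposition~\ref{prop:monadic}(ii).

By~\eqref{eq:T}, the free object on $\Phi X$ has as its value at $O$
the free non-unital $E_{\infty}$ ring on
\[
\bigvee_{[p\colon O'\to O]}Z_{p},\qquad
Z_{p}=(S^{\nu_{p}}\sma\Phi^{O'}X)_{h\Aut(p)},
\]
where $O'$ runs through the orbits.  The canonical map to
$\Phi^{O}\bP X$ includes the $Z_{p}$ as the summands of~\eqref{eq:geo}
for which $M$ is an orbit.  A general $p\colon M\to O$ is the union of
$n_{i}$ copies each of pairwise non-isomorphic maps $p_{i}$ from
orbits.  Then $\nu_{p}=\bigoplus\nu_{p_{i}}^{n_{i}}$ and
$\Aut(p)=\prod(\Aut(p_{i})^{n_{i}}\rtimes\Sigma_{n_{i}})$.  The ring
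structure comes from the fold maps $O\amalg\dotsb\amalg O\to O$.  The
canonical map therefore sends the product of extended powers
$\bigwedge D_{n_{i}}Z_{p_{i}}$ to the summand for $p$, by the map that
the composition
\[
\cE\Bigl(\sum n_{i}\Bigr)\times\prod\cL(p_{i})^{n_{i}}
\longrightarrow\cL(p)
\]
induces on Borel constructions.  As in~\cite[3.6]{BM}, this is a map of
contractible free $\Aut(p)$-spaces, so we get an equivalence on each
summand.

For $\bar\cN$, replace $\cL(p)$ by $\cN(p)$ and $\cT$ by
$(\cO_{\cN})_{+}$.  For $\cN$, allow $n=0$ and use the unbased operad
of pairs $(p,\xi)$.  It maps by a weak equivalence directly to the
operad $\prod_{i}\cO_{\cN}(O_{i},O)$, whose algebras form
$\Diag_{\cN}$, and the summand $M=\emptyset$ accounts for the unit.
All of these constructions commute with maps of structures.
\end{proof}

For $K\leq H$ and $p\colon G/K\to G/H$ the projection, the subspace
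$S^{\nu_{p}}\subset\cT(G/K,G/H)$ is invariant under $\Aut(p)$.  In view
of~\eqref{eq:weyl}, its action on the diagram $\Phi A$ is a map
\[
\tau_{K}^{H}\colon
(A^{\Phi K}\hot S^{\Ad_{W_{H}K}})\otimes_{W_{H}K}EW_{H}K
\longrightarrow A^{\Phi H},
\]
which we take as the definition of the \term{transfer}.  For finite
index, naturality shows that it depends only on the underlying
$\bar\cL$-algebra.  By the formula for~\eqref{eq:compare}, the map of
spectra $A^{\Phi K}\to A^{\Phi H}$ is then the Hill--Hopkins--Ravenel
diagonal~\cite[B.209]{HHR} followed by the action of $\xi$, as
in~\cite[2.3]{BM}.

\section{Proof of the splitting theorems}\label{sec:main}

We prove one statement that contains both parts of
Theorem~\ref{main:kan}, and then specialize it.

\begin{thm}\label{thm:omnibus}
For every structure $\cP$, the associated monad on $\Sp^{G}$ preserves
sifted colimits.  For a map $j\colon\cP\to\cP'$ of structures, both
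unital or both non-unital, the forgetful functor
$j^{*}\colon\Alg_{\cP'}\to\Alg_{\cP}$ has a left adjoint $j_{*}$, and
the canonical map
\[
\Lan\Phi R\longrightarrow\Phi j_{*}R
\]
is an equivalence for all $R$.  Here $\Lan$ is left adjoint to the
restriction $\Diag_{\cP'}\to\Diag_{\cP}$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:diag}, $\Phi$ carries the monad on $\Sp^{G}$
to the monad for $\Diag_{\cP}$, which preserves sifted colimits.  Since
$\Phi$ is conservative and preserves colimits, the first claim follows.
Thus $\Alg_{\cP}$ is presentable, with limits and sifted colimits
created in $\Sp^{G}$, and the adjoint functor theorem gives $j_{*}$.

The map in the statement is adjoint to $\Phi R\to\Phi j^{*}j_{*}R$.  If
$R$ is free on $X$, then so is $j_{*}R$.  By
Proposition~\ref{prop:diag}, both sides are then free on $\Phi X$ and
the map respects the generators, so it is an equivalence.  Both sides
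preserve geometric realizations, and every algebra is the realization
of a simplicial object of free algebras.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:split}]
The map in (i) is induced by $\bar\cL\to\Xi$, using
Proposition~\ref{prop:compare}.  For finite $G$, every map of
multi-orbits is finite and $\bar\cL=\Xi$.  The transfers in (ii) were
constructed at the end of Section~\ref{sec:tools}.

For (iii), apply Theorem~\ref{thm:omnibus} to $\bar\cE\to\Xi$.  Since
$\cO_{\cE}=\cO^{\simeq}$ is a groupoid, the based Kan extension is
\[
(\Lan\Phi R)(O)\simeq\coprod_{[O']}
\bigl(\Phi^{O'}R\hot\cT(O',O)\bigr)\otimes_{\Aut(O')}E\Aut(O').
\]
By~\eqref{eq:T}, this is the coproduct over isomorphism classes of maps
of orbits $p\colon O'\to O$ of the rings
$(\Phi^{O'}R\hot S^{\nu_{p}})\otimes_{\Aut(p)}E\Aut(p)$.  For $O=G/H$,
these classes correspond to the $H$-conjugacy classes of subgroups
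$K\leq H$, and~\eqref{eq:weyl} identifies the factors.  On the factor
for $K$, the map to $(j_{*}R)^{\Phi H}$ is the unit $R\to j^{*}j_{*}R$
followed by $\tau_{K}^{H}$.
\end{proof}

We will use the Snaith splitting in the following
form~\cite[\S VII.5]{LMS}.  For a connected based space $Z$, the
inclusion $Z\to QZ$ induces a natural equivalence from the free
non-unital $E_{\infty}$ ring $\bigvee_{n\geq1}D_{n}\Sigma^{\infty}Z$ to
the augmentation ideal $\Sigma^{\infty}QZ$ of
$\Sigma^{\infty}_{+}QZ$.

\begin{proof}[Proof of Corollary~\ref{main:cor}]
For (i), write $N_{e}^{G}B=j_{*}R$, where $R$ is the non-unital
$E_{\infty}$ algebra in $\Sp^{G}$ freely generated by $B$.  If $B$ is
free on $Y$, then $R$ is free on $G_{+}\sma Y$.  In that case $R^{\Phi
K}$ is trivial for $K\neq e$, and $B\hot G_{+}\to R^{\Phi e}$ is an
equivalence.  The same holds for all $B$ by passage to geometric
realizations.  The splitting then has the single factor
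$(B\hot(G_{+}\sma S^{\Ad_{G}}))\otimes_{G}EG\simeq B\hot S^{\Ad_{G}}$.

For (ii), let $Z=\bigvee_{(K)\leq H}(X^{K}\sma
S^{\Ad_{W_{H}K}})_{hW_{H}K}$, a connected space.  By
Theorem~\ref{main:split}, $(\Xi\Sigma^{\infty}X)^{\Phi H}$ is free on
$\Sigma^{\infty}Z$.  By the additive splitting, $(Q_{G}X)^{H}\simeq QZ$
as infinite loop spaces.  Now apply the Snaith splitting.
\end{proof}

\section{Obstructions for infinite loop spaces}\label{sec:nogo}

In this section we prove Theorem~\ref{main:nogo}.  The argument does
not use the construction of $\Xi$.  Restricting a transfer and then
transferring again gives a natural operation.  On the suspension
spectrum of an infinite loop space it detects an element of Hopf
invariant one, while the splitting makes it desuspend too far for this
to be possible.  The use of extended powers of negative spheres in this
way is familiar from work on the Kahn--Priddy theorem; see~\cite{JW}.

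Fix $T\leq G$ and $\cX$ as in the theorem, and write $j_{*}$ for the
left adjoint.  Let $C_{m}<T$ be the subgroup of order $m$ and put
$W_{m}=T/C_{m}$, a circle with trivial adjoint representation.  For $A$
in $\cX$, composing the transfer with the assembly map from the colimit
in spectra to the colimit in rings gives a natural map of spectra
\[
t_{m}\colon(\Sigma A^{\Phi C_{m}})_{hW_{m}}\longrightarrow A^{\Phi T}.
\]

We first make the standard transfers precise.  For a connective
spectrum or $G$-spectrum $E$, let $\Lambda E$ be the augmentation ideal
of $\Sigma^{\infty}_{+}\Omega^{\infty}E$.  Its underlying spectrum is
$\Sigma^{\infty}\Omega^{\infty}E$, and $(\Lambda E)^{\Phi
K}\simeq\Lambda(E^{K})$.  The functor $\Lambda$ from connective spectra
to $\CAlg^{\mathrm{nu}}$ preserves colimits, since
$\Sigma^{\infty}_{+}\Omega^{\infty}$ is left adjoint to
$\mathrm{gl}_{1}$.  Applying it to the additive transfer $(\Sigma
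E^{C_{m}})_{hW_{m}}\to E^{T}$ therefore gives a transfer
$\tau_{C_{m}}^{T}$ for $\Lambda E$.  These are the standard transfers;
they extend the maps described in~\cite[\S5]{BM} over the homotopy
orbits.  Because assembly maps compose, the corresponding $t_{m}$ is
obtained by applying $\Sigma^{\infty}$ to the map of spaces
\begin{equation}\label{eq:standard}
(\Sigma\Omega^{\infty}E^{C_{m}})_{hW_{m}}\longrightarrow
\Omega^{\infty}\bigl((\Sigma E^{C_{m}})_{hW_{m}}\bigr)\longrightarrow
\Omega^{\infty}E^{T}.
\end{equation}

Next we construct the operation.  For a sequence of spectra $N_{m}$,
put $\rprod N_{m}=\colim_{r}\prod_{m>r}N_{m}$.  Its homotopy groups are
$\prod\pi_{*}N_{m}/\bigoplus\pi_{*}N_{m}$.  Let $V_{r}$ be the sum of
$r$ copies of each of the characters of $T$ of weights $1,\dotsc,r$.
For a $T$-spectrum $N$ we have $N^{\Phi T}=\colim_{r}(S^{V_{r}}\sma
N)^{T}$.  When $m>r$, we have $V_{r}^{C_{m}}=0$ and so a map
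\[
(S^{V_{r}}\sma N)^{T}\longrightarrow
((S^{V_{r}}\sma N)^{\Phi C_{m}})^{hW_{m}}\simeq(N^{\Phi C_{m}})^{hW_{m}}.
\]
These give a natural transformation
\[
\gamma\colon N^{\Phi T}\longrightarrow\rprod(N^{\Phi C_{m}})^{hW_{m}}.
\]
Let $b\colon S^{2}\to\Sigma^{\infty}(BW_{m})_{+}$ be the stable map
given by $\bC P^{1}\subset BW_{m}$ and the splitting off of the base
point.  For $A$ in $\cX$, we have the composite
\[
\Sigma^{3}(A^{\Phi C_{m}})^{hW_{m}}\xrightarrow{\ b\ }
\Sigma(BW_{m})_{+}\sma(A^{\Phi C_{m}})^{hW_{m}}\longrightarrow
(\Sigma A^{\Phi C_{m}})_{hW_{m}}\xrightarrow{\ t_{m}\ }A^{\Phi T}.
\]
Combining these with $\gamma$ gives a natural transformation of
functors on $\cX$,
\[
\omega\colon\Sigma^{3}A^{\Phi T}\longrightarrow\rprod A^{\Phi T}.
\]

For a spectrum $Y$, let $A_{Y}=j_{*}R$, where $R$ is the free
non-unital $E_{\infty}$ algebra on $G_{+}\sma Y$.  Since $R^{\Phi K}$
is trivial for $K\neq e$, the splitting says that $t_{1}$ exhibits
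$A_{Y}^{\Phi T}$ as the free non-unital $E_{\infty}$ ring on
$(T\backslash G)_{+}\sma\Sigma Y$.  Let $\iota\colon\Sigma Y\to
A_{Y}^{\Phi T}$ be the inclusion at the identity coset.  Let
$\rho\colon A_{Y}^{\Phi T}\to D_{2}\Sigma Y$ collapse $T\backslash G$
to a point and project to the quadratic summand.  We obtain a natural
transformation of functors on $\Sp$,
\[
\kappa_{Y}=(\rprod\rho)\circ\omega\circ\Sigma^{3}\iota\colon
\Sigma^{4}Y\longrightarrow\rprod D_{2}\Sigma Y.
\]

\begin{lem}\label{lem:zero}
The class $\kappa_{S^{2}}\in\pi_{6}\rprod D_{2}S^{3}$ is zero.
\end{lem}

\begin{proof}
Both functors preserve the zero object, so $\kappa$ commutes with their
assembly maps for suspension.  Hence $\kappa_{S^{2}}$ is the image of
$\kappa_{S^{-2}}$ under the map induced in each coordinate by
$\Sigma^{4}D_{2}S^{-1}\to D_{2}S^{3}$.  We have
$D_{2}S^{n}\simeq\Sigma^{n}\bR P_{n}^{\infty}$, and this map is the
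threefold suspension of the collapse $\bR P_{-1}^{\infty}\to\bR
P_{3}^{\infty}$ \cite[\S V.2]{BMMS}.  The group $\pi_{3}\bR
P_{3}^{\infty}=\bZ/2$ is detected by the mod $2$ cohomology class
$x^{3}$.  In $\bR P_{-1}^{\infty}$ we have $x^{3}=\Sq^{4}x^{-1}$, and
this pulls back to zero under any map from $S^{3}$.  So the collapse is
zero on $\pi_{3}$.
\end{proof}

The next lemma is a form of the classical description of the circle
transfer by stunted projective spectra; compare~\cite{MS}.  Let
$E_{0}=\Sigma^{\infty}T_{+}\sma S^{2}$.  By the Wirthm\"uller
isomorphism, $E_{0}\simeq F(T_{+},S^{3})$ and $E_{0}^{T}\simeq S^{3}$.

\begin{lem}\label{lem:hopf}
For each $m$, let $\beta_{m}\colon S^{6}\to QS^{3}$ be adjoint to
\[
S^{6}\xrightarrow{\ b\ }\Sigma(BW_{m})_{+}\sma E_{0}^{T}\longrightarrow
(\Sigma E_{0}^{C_{m}})_{hW_{m}}\longrightarrow E_{0}^{T}\simeq S^{3},
\]
where the last map is the additive transfer.  Then the component of
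$\Sigma^{\infty}\beta_{m}$ in the Snaith summand $D_{2}S^{3}$ is
non-zero.
\end{lem}

\begin{proof}
The $W_{m}$-spectrum $E_{0}^{C_{m}}\simeq F((W_{m})_{+},S^{3})$ is
free, so the transfer is an equivalence~\cite[II.7.1]{LMS}.  The
inclusion $E_{0}^{T}\to E_{0}^{C_{m}}$ is induced by $(W_{m})_{+}\to
S^{0}$.  Its fiber is $F(S^{\bC},S^{3})$, where $\bC$ is a faithful
character of $W_{m}$.  The middle map therefore has cofiber
$\Sigma^{5}\bC P_{-1}^{\infty}$.  In the mod $2$ cohomology of $\bC
P_{-1}^{\infty}$ we have $\Sq^{4}y^{-1}=y$.  Since $b$ carries the
generator of $H_{2}$, the operation $\Sq^{4}$ is non-zero on the
cofiber of the displayed composite.

The pair $(QS^{3},S^{3})$ is $5$-connected, and the Hurewicz theorem
and the Snaith splitting give
\[
\pi_{6}(QS^{3},S^{3})\iso H_{6}(QS^{3},S^{3})\iso H_{6}D_{2}S^{3}
\iso\pi_{6}D_{2}S^{3}.
\]
If the component in question were zero, $\beta_{m}$ would compress to a
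map of spaces $S^{6}\to S^{3}$.  Its mapping cone would be a space in
which $\Sq^{4}$ is non-zero on a class of degree $3$, which is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:nogo}]
Let $X=G_{+}\sma S^{2}$ and $E=\Sigma^{\infty}X$.  Suppose that an
object $A$ of $\cX$ has underlying algebra $\Lambda E$ and standard
transfers.  The inclusion $X\to\Omega^{\infty}E$ induces a map $g\colon
A_{S^{2}}\to A$ in $\cX$.

Put $Z=(T\backslash G)_{+}\sma S^{3}$.  As $E$ is free, the additive
transfer from the trivial group is an equivalence
$\Sigma^{\infty}Z\to E^{T}$.  Thus $A^{\Phi
T}\simeq\Sigma^{\infty}QZ$.  By~\eqref{eq:standard} for $m=1$, the ring
map $g^{\Phi T}$ is given on generators by the inclusion $Z\to QZ$, so
it is the Snaith equivalence.  Under this equivalence, $\iota$ becomes
$\Sigma^{\infty}\epsilon$ for the map
\[
\epsilon\colon S^{3}\longrightarrow Z\longrightarrow
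QZ=(\Omega^{\infty}E)^{T},
\]
and $\rho$ becomes the collapse $\Sigma^{\infty}QZ\to
\Sigma^{\infty}QS^{3}$ followed by the projection to $D_{2}S^{3}$.

Since $\epsilon$ is a $T$-map of spaces $S^{3}\to\Omega^{\infty}E$, the
class $\Sigma^{\infty}\epsilon$ lifts to $\pi_{3}(A^{T})$.  Its image
under $\gamma$ is therefore represented by the stabilizations of the
$W_{m}$-maps $\epsilon\colon S^{3}\to\Omega^{\infty}E^{C_{m}}$.  The
stable map $\Sigma^{4}b$ comes from a map of spaces
$S^{6}\to\Sigma^{4}(BW_{m})_{+}$.  By~\eqref{eq:standard}, the $m$th
coordinate of $\omega(\Sigma^{\infty}\epsilon)$ is then the
stabilization of the map $S^{6}\to QZ$ adjoint to
\[
S^{6}\xrightarrow{\ b\ }\Sigma(BW_{m})_{+}\sma S^{3}
\xrightarrow{\ \epsilon\ }(\Sigma E^{C_{m}})_{hW_{m}}
\longrightarrow E^{T}.
\]
The inclusion $T\subset G$ gives a $T$-map $E_{0}\to E$, which on
$T$-fixed points is the inclusion $S^{3}\to\Sigma^{\infty}Z$.  By
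naturality of the additive transfer, our map $S^{6}\to QZ$ is
$\beta_{m}$ followed by $QS^{3}\to QZ$.  Using naturality of $\omega$
for $g$, we conclude that $\kappa_{S^{2}}$ is represented by the
components of the $\Sigma^{\infty}\beta_{m}$ in $D_{2}S^{3}$.  These
are all non-zero by Lemma~\ref{lem:hopf}, contradicting
Lemma~\ref{lem:zero}.
\end{proof}

We close by explaining the second case of~\eqref{eq:res}.  Let $\cF$ be
the family of finite subgroups of $G$.  For the circle, the map
$A^{\Phi G}\to F(E\cF_{+},A)^{\Phi G}$ is exactly the datum that glues
$A^{\Phi G}$ to the rest of $A$~\cite[1.1--1.2]{BM-fracture}.  In the
following statement, the hypothesis says that the splitting at finite
subgroups is the operadic one.

\begin{prop}\label{prop:forced}
Let $\cX$ be an $\infty$-category with a functor to non-unital
\GEinfty\ algebras, and suppose that the composite to non-unital
$E_{\infty}$ algebras has a left adjoint $j_{*}$.  Assume that for each
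$R$, the map from the \GEinfty\ pushforward of $R$ to $j_{*}R$ is an
equivalence on geometric fixed points for all finite subgroups.  Then
for any $K,H\leq G$, any $d>0$, and any natural map $\tau\colon A^{\Phi
K}\hot S^{d}\to A^{\Phi H}$, the composite
\[
\theta_{A}\colon\Sigma^{d}A^{\Phi K}\longrightarrow A^{\Phi K}\hot S^{d}
\xrightarrow{\ \tau\ }A^{\Phi H}\longrightarrow F(E\cF_{+},A)^{\Phi H}
\]
is null for every $A$ in $\cX$.
\end{prop}

\begin{proof}
For a non-unital $E_{\infty}$ ring $B$, the assembly map
$\Sigma^{d}B\to B\hot S^{d}$ is adjoint to a based family of ring maps
parametrized by $S^{d}$.  Its composite with the product
$\Sigma^{d}B\sma B\to\Sigma^{d}B$ therefore factors through the
diagonal $S^{d}\to S^{d}\sma S^{d}$, and is null.

Let $Y$ be the underlying $G$-spectrum of $A$, and let $R$ and $R'$ be
the free non-unital $E_{\infty}$ algebras on $Y$ and $Y\vee\bS$.  Let
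$s\colon R\to R'$ be given on generators by the product $Y\sma\bS\to
R'\sma R'\to R'$.  After pushing forward to \GEinfty\ algebras and
adjoining units, $s$ has a retraction, which sends the new generator
$\bS$ to the unit.  So the \GEinfty\ pushforward of $s$ is a split
monomorphism of $G$-spectra.  By hypothesis, $F(E\cF_{+},j_{*}s)$ is
then a split monomorphism as well.

The map $Y\to j_{*}R\to j_{*}R'$ factors through the product of
$j_{*}R'$.  By the first paragraph, the restriction of
$\theta_{j_{*}R}$ to $\Sigma^{d}Y^{\Phi K}$ becomes null after applying
$j_{*}s$.  By the second, it is already null.  Its composite with the
map induced by the canonical $j_{*}R\to A$ is $\theta_{A}$.
\end{proof}

The standard transfers also violate this conclusion, and by a class of
infinite order.  Take $G=T$, $K=e$, and $A=\Lambda E_{0}$.  The class
$\Sigma^{\infty}\epsilon$ above is the transfer of an element of
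$\pi_{2}A^{\Phi e}$, and by naturality $\gamma$ factors through
$F(E\cF_{+},A)^{\Phi T}$.  The counit
$\Sigma^{\infty}\Omega^{\infty}E_{0}^{C_{m}}\to E_{0}^{C_{m}}$ takes
the $m$th coordinate of $\gamma(\Sigma^{\infty}\epsilon)$ to the
inclusion of constants $S^{3}\to F((W_{m})_{+},S^{3})$, which is
non-equivariantly split.

\end{document}
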